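\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}

\title{A linear bound for the fixed intersection property,\\ and the Caro--Hansberg orientation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gruslys conjectured that, for $n\ne 2p$, every nonconstant map $f$ from the $p$-subsets of $[n]$ to themselves satisfies $|f(X)\cap f(X')|=|X\cap X'|$ for some $X\neq X'$. He proved this for $n\ge n_0(p)$, with no explicit bound on $n_0(p)$. We prove it for all $n\ge 6p$. We also show that this property is equivalent to a positive answer to a question of Caro and Hansberg on orientations of $n$-uniform hypergraphs, which answers a question of Gruslys. The Caro--Hansberg question therefore has a positive answer for $n\ge 6p$, and a negative answer for $n=2p$ and every $p\ge2$.
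\end{abstract}

\section{Introduction}

Write $S^{(p)}$ for the family of $p$-subsets of $S$. A map $f\colon[n]^{(p)}\to[n]^{(p)}$ \emph{fixes an intersection} if $|f(X)\cap f(X')|=|X\cap X'|$ for some distinct $X,X'$. We say that $[n]^{(p)}$ has the \emph{fixed intersection property} if every nonconstant such map fixes an intersection.

This notion comes from an orientation problem. An \emph{orientation} of an $r$-uniform hypergraph, or $r$-graph, is a choice of an ordering of each edge. For a $p$-set $A$ of vertices and $I\in[r]^{(p)}$, let $d_I(A)$ be the number of edges in which $A$ occupies exactly the positions in $I$. Call the orientation \emph{good} if every $p$-set $A$ has $d_I(A)=0$ for some $I$. A \emph{colouring} assigns to each $p$-set of vertices a colour from $[r]^{(p)}$. An $r$-set is \emph{monochromatic} if all its $p$-subsets have the same colour, and a colouring is \emph{proper} if no edge is monochromatic.

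A good orientation gives a proper colouring: give $A$ a colour $I$ with $d_I(A)=0$. Caro and Hansberg \cite{CH} asked whether the converse holds, that is, whether the following statement is true.
\begin{quote}
$\mathrm{CH}(r,p)$: every $r$-graph with a proper colouring has a good orientation.
\end{quote}

\paragraph{Previous results.}
Caro and Hansberg \cite{CH} proved $\mathrm{CH}(r,p)$ for $p=1$ and $p=r-1$. Gruslys \cite{G} proved the following.
\begin{itemize}
\item If $[r]^{(p)}$ has the fixed intersection property, then $\mathrm{CH}(r,p)$ holds.
\item For every $p$ there is $n_0(p)$ such that $[n]^{(p)}$ has the property for all $n\ge n_0(p)$. The proof uses the infinite Ramsey theorem and compactness, and gives no explicit bound.
\item The property fails when $n=2p\ge4$. Indeed, map $[p]$ and its complement to $[p]$, and map all other sets to the complement of $[p]$.
\item $\mathrm{CH}(4,2)$ is false.
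\item For a sufficiently large constant $C$ and $n\ge Cp^2$, every bijection of $[n]^{(p)}$ fixes an intersection.
\end{itemize}
He conjectured that the property holds whenever $n\ne2p$, and checked some small cases by computer. He also asked whether $\mathrm{CH}(r,p)$ fails whenever the property fails. I know of no later progress on these problems.

\paragraph{New results.}
Our main theorem replaces the ineffective threshold by a linear one.

\begin{theorem}\label{thm:main}
If $p\ge1$ and $n\ge 6p$, then $[n]^{(p)}$ has the fixed intersection property.
\end{theorem}

Thus, for $p\geq 2$, the least possible $n_0(p)$ lies between $2p+1$ and $6p$. Taking complements gives the same conclusion when $n\ge6(n-p)$. We do not settle the remaining range $2p<n<6p$ of Gruslys's conjecture, or its complementary range.

Our second theorem answers Gruslys's question in a strong form.

\begin{theorem}\label{thm:equiv}
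Let $1\le p<r$. Then $\mathrm{CH}(r,p)$ holds if and only if $[r]^{(p)}$ has the fixed intersection property. If the property fails, then there is $\delta=\delta(r,p)>0$ for which the following holds. For infinitely many $m$, some $m$-vertex $r$-graph has a proper colouring, and yet each of its orientations has a $p$-set $A$ with
\[
d_I(A)\ge\delta m^{r-p}\qquad\text{for all }I\in[r]^{(p)}.
\]
\end{theorem}

The order $m^{r-p}$ is the largest possible, since a $p$-set lies in at most $\binom{m-p}{r-p}$ edges.

\begin{corollary}
$\mathrm{CH}(r,p)$ is true whenever $r\ge 6\min(p,r-p)$, and $\mathrm{CH}(2p,p)$ is false for every $p\ge2$.
\end{corollary}

For bijections, a separate short argument gives a smaller constant.

\begin{theorem}\label{thm:bij}
If $p\geq 1$ and $n\ge3p-1$, then every bijection of $[n]^{(p)}$ fixes an intersection.
\end{theorem}

\paragraph{Outline.}
A map that fixes no intersection gives a partition of the symmetric group $S_n$ into cosets of stabilisers of $p$-sets. In Section~\ref{sec:local} we study such a partition near one permutation, and use majority votes to attach a sign and a set, called a core, to certain points. In Section~\ref{sec:persist} we show that signs and cores are preserved exactly on large sets of permutations. In Section~\ref{sec:main}, three counting arguments on these sets force the map to be constant. Sections~\ref{sec:orient} and~\ref{sec:bij} prove Theorems~\ref{thm:equiv} and~\ref{thm:bij}.

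We write $S+u$ for $S\cup\{u\}$ and $S-u$ for $S\setminus\{u\}$. The transposition of $a$ and $b$ is $t_{ab}$, and permutations are composed from right to left. Our starting point is the following observation, which is implicit in \cite[Section 2]{G}.

\begin{lemma}\label{lem:cosets}
For $f\colon[n]^{(p)}\to[n]^{(p)}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ fixes no intersection;
\item[(ii)] every $\sigma\in S_n$ satisfies $\sigma(X)=f(X)$ for at least one $X$;
\item[(iii)] every $\sigma\in S_n$ satisfies $\sigma(X)=f(X)$ for exactly one $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\binom np$ sets $\{\sigma:\sigma(X)=f(X)\}$ each have size $n!/\binom np$. So they cover $S_n$ if and only if they are pairwise disjoint. The sets belonging to $X$ and $X'$ meet if and only if $|X\cap X'|=|f(X)\cap f(X')|$.
\end{proof}

\section{The local structure of a tiling}\label{sec:local}

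In Sections~\ref{sec:local}--\ref{sec:main} we put $q=n-p$ and assume that $q\ge5p$.

A \emph{tiling} is a set of pairs $(X,Y)$ of $p$-subsets of $[n]$ such that each $\sigma\in S_n$ satisfies $\sigma(X)=Y$ for exactly one of the pairs. We denote the first member of that pair by $X(\sigma)$. Clearly
\begin{equation}\label{eq:stab}
X(\sigma\pi)=X(\sigma)\quad\text{whenever $\pi$ preserves the set $X(\sigma)$.}
\end{equation}
In this section and the next we fix an arbitrary tiling, which need not be the graph of a map.

Fix $\sigma\in S_n$, and put $P=X(\sigma)$ and $Q=[n]\setminus P$. Call the points of $P$ \emph{rows} and the points of $Q$ \emph{columns}. For a row $a$ and a column $b$, put
\[
X_{ab}=X(\sigma t_{ab}).
\]
This set contains exactly one of $a,b$. Otherwise $t_{ab}$ would preserve it, and \eqref{eq:stab} would give $X_{ab}=P$, a set which $t_{ab}$ does not preserve. Define a sign $\eps_{ab}$ and a vector $\chi_{ab}\in\{\pm1\}^n$ by
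\[
\eps_{ab}=\begin{cases}+1&a\in X_{ab},\\-1&b\in X_{ab},\end{cases}
\qquad
\chi_{ab}(u)=\begin{cases}\phantom{-}\eps_{ab}&u\in X_{ab},\\-\eps_{ab}&u\notin X_{ab}.\end{cases}
\]
Thus $\chi_{ab}$ describes the partition of $[n]$ into $X_{ab}$ and its complement, normalised so that $\chi_{ab}(a)=1$ and $\chi_{ab}(b)=-1$. Since $p\ne q$, it determines both $X_{ab}$ and $\eps_{ab}$. For distinct rows $a,c$ and distinct columns $b,d$, put
\[
v_b(a,c)=\chi_{ab}(c),\qquad h_a(b,d)=-\chi_{ab}(d).
\]

\begin{lemma}\label{lem:rect}
We have $v_b(a,c)=v_b(c,a)$ and $h_a(b,d)=h_a(d,b)$. Moreover,
\begin{equation}\label{eq:rect}
v_b(a,c)+v_d(a,c)+h_a(b,d)+h_c(b,d)\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Take any two distinct elements $(a,b)$, $(c,d)$ of $P\times Q$, now allowing $a=c$ or $b=d$. The pairs $(X_{ab},\sigma t_{ab}(X_{ab}))$ and $(X_{cd},\sigma t_{cd}(X_{cd}))$ belong to the tiling. They are distinct, because $X_{ab}\mathbin{\triangle}t_{ab}(X_{ab})=\{a,b\}$ and likewise for $(c,d)$. No permutation realises both, so
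\[
|X_{ab}\cap X_{cd}|\ne|t_{ab}(X_{ab})\cap t_{cd}(X_{cd})|.
\]
With $e_1,\dots,e_n$ the standard basis vectors, this says that
\[
\chi_{ab}\cdot\chi_{cd}\ne(\chi_{ab}-2e_a+2e_b)\cdot(\chi_{cd}-2e_c+2e_d).
\]
Expanding gives
\[
\chi_{ab}(c)-\chi_{ab}(d)+\chi_{cd}(a)-\chi_{cd}(b)\ne2(e_a-e_b)\cdot(e_c-e_d).
\]
For $b=d$ this reads $\chi_{ab}(c)+\chi_{cb}(a)\ne0$, and for $a=c$ it reads $\chi_{ab}(d)+\chi_{ad}(b)\ne0$. These are the two symmetry statements. For four distinct points it is \eqref{eq:rect}.
\end{proof}

Put $N_{ab}=(X_{ab}\cap Q)-b$. Since $X_{ab}$ contains $a$ or $b$, we have $|N_{ab}|\le p-1$. For a column $d\ne b$, the definitions give
\begin{equation}\label{eq:N}
h_a(b,d)=\eps_{ab}\iff d\notin N_{ab}.
\end{equation}

\begin{lemma}\label{lem:row}
For each row $a$ there is a unique sign $\eps_a$ such that the set $E_a=\{b\in Q:\eps_{ab}\ne\eps_a\}$ satisfies
\[
|E_a|\le2p-2\qquad\text{and}\qquad q-2|E_a|>2p.
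\]
In particular, $|Q\setminus(E_a\cup E_c)|>2p$ for any rows $a,c$.
\end{lemma}

\begin{proof}
Suppose the two signs occur $s$ and $q-s$ times among the $\eps_{ab}$, where $s\le q/2$. If $\eps_{ab}\ne\eps_{ad}$, then \eqref{eq:N} and the symmetry of $h_a$ give $d\in N_{ab}$ or $b\in N_{ad}$. Hence $s(q-s)\le q(p-1)$. It follows that $s\le2p-2$ and that $(q-2s)^2\ge q(q-4p+4)>5p^2$.
\end{proof}

A column $b$ is \emph{mixed} for the rows $a,c$ if $\eps_{ab}\ne\eps_{cb}$. Substituting \eqref{eq:N} into \eqref{eq:rect} gives two propagation rules.
\begin{enumerate}
\item[(P1)] If $b$ is mixed for $a,c$, then $v_d(a,c)=v_b(a,c)$ for all columns $d\notin N_{ab}\cup N_{cb}$.
\item[(P2)] If $\eps_{ab}=\eps_{cb}=-v_b(a,c)$, then $v_d(a,c)=\eps_{ab}$ for all columns $d\notin N_{ab}\cup N_{cb}\cup\{b\}$.
\end{enumerate}

\begin{lemma}\label{lem:pair}
For distinct rows $a,c$ there is a unique sign $\gamma_{ac}=\gamma_{ca}$ such that the set $D_{ac}=\{b\in Q:v_b(a,c)\ne\gamma_{ac}\}$ has size at most $2p-1$. Moreover:
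\begin{enumerate}
\item[(i)] no column in $D_{ac}$ is mixed for $a,c$;
\item[(ii)] if $\eps_a=\eps_c$, then $\gamma_{ac}=\eps_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness holds because $q>2(2p-1)$. If (P1) or (P2) applies to some column, it gives existence. Otherwise $v_b(a,c)=\eps_{ab}$ for all $b$, and existence follows from Lemma~\ref{lem:row}. Part (i) follows from (P1).

For (ii), use Lemma~\ref{lem:row} to choose a column $b\notin E_a\cup E_c\cup D_{ac}$. If $\gamma_{ac}=-\eps_a$, then (P2) applies to $b$ and gives $\gamma_{ac}=\eps_a$, a contradiction.
\end{proof}

We say that a point $a$ is \emph{positive at $\sigma$} if $a\in X(\sigma)$ and $\eps_a=1$, and \emph{negative at $\sigma$} if $a\in X(\sigma)$ and $\eps_a=-1$. In either case its \emph{core} is
\[
C_a=\{a\}\cup E_a\cup\{c\in P-a:\gamma_{ac}=\eps_a\}.
\]
Cores have the following properties.
\begin{enumerate}
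\item[(C1)] $C_a\cap Q=E_a$ and $|C_a|\le3p-2$.
\item[(C2)] $C_a$ contains every row with the same sign as $a$.
\item[(C3)] Let $a$ be positive and $u\in[n]$. For all but at most $2p-1$ columns $b$, the value $\chi_{ab}(u)$ is $1$ if $u\in C_a$, and is $-1$ if $u\notin C_a$.
\end{enumerate}
Here (C1) follows from Lemma~\ref{lem:row}, and (C2) from Lemma~\ref{lem:pair}(ii). Property (C3) is trivial for $u=a$, and follows from Lemma~\ref{lem:pair} for $u\in P-a$. For $u\in Q$ it holds because
\begin{equation}\label{eq:col}
\chi_{ab}(u)=\chi_{au}(b)=-\eps_{au}\qquad\text{for all }b\in Q\setminus(N_{au}+u).
\end{equation}

\section{Cores persist}\label{sec:persist}

The next lemma is exact, so it can be applied any number of times.

\begin{lemma}\label{lem:step}
Let $a$ be positive at $\sigma$ with core $C$, let $u\ne a$, and put $\sigma'=\sigma t_{au}$. Put $a'=u$ if $u\in C$, and $a'=a$ otherwise. Then $a'$ is positive at $\sigma'$ with core $C$.
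\end{lemma}

\begin{proof}
Primed symbols refer to $\sigma'$. For $d\in Q-u$ we have
$\sigma't_{ud}=\sigma t_{ad}t_{au}$ and $\sigma't_{ad}=\sigma t_{ad}t_{ud}$. Hence, by \eqref{eq:stab},
\begin{equation}\label{eq:move}
X(\sigma't_{ud})=X_{ad}\ \text{ if }\chi_{ad}(u)=1,\qquad
X(\sigma't_{ad})=X_{ad}\ \text{ if }\chi_{ad}(u)=-1.
\end{equation}

\emph{Case 1: $u\in Q$.} Here $u\in C$ if and only if $\eps_{au}=-1$, so $a'\in X_{au}=P'$. Each $d\in Q\setminus(N_{au}+u)$ is also a column at $\sigma'$. For each such $d$, \eqref{eq:col} and \eqref{eq:move} give $\chi'_{a'd}=\chi_{ad}$.

There are at least $q-p\ge4p$ of these common columns. At least $2p+2$ of them have $\eps'_{a'd}=\eps_{ad}=1$, so $a'$ is positive at $\sigma'$ by Lemma~\ref{lem:row}. Since $4p>2(2p-1)$, property (C3), applied at both $\sigma$ and $\sigma'$, shows that the two cores are equal.

\emph{Case 2: $u\in P$.} Now $P'=P$. Apply \eqref{eq:move} as it stands and also with $a$ and $u$ interchanged. For every column $b$ we obtain
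\[
(\chi'_{ab},\chi'_{ub})=
\begin{cases}
(\chi_{ub},\chi_{ab})&\text{if }v_b(a,u)=1,\\
(\chi_{ab},\chi_{ub})&\text{if }v_b(a,u)=-1.
\end{cases}
\]
In particular $v'_b(a,u)=v_b(a,u)$, so $\gamma'_{au}=\gamma_{au}$. As $u\in C$ if and only if $\gamma_{au}=1$, we also get
\begin{equation}\label{eq:same}
\chi'_{a'b}=\chi_{ab}\quad(b\notin D_{au}),\qquad \chi'_{a'b}=\chi_{ub}\quad(b\in D_{au}).
\end{equation}
Columns in $D_{au}$ are not mixed for $a,u$, so $\eps'_{a'b}=\eps_{ab}$ for every column $b$. Thus $a'$ is positive at $\sigma'$, and its core agrees with $C$ on $Q\cup\{a,u\}$.

Suppose the cores differ at some $w\in P\setminus\{a,u\}$. The relation between $(\sigma,a)$ and $(\sigma',a')$ is symmetric, so we may assume that $\gamma_{aw}=-1$ and $\gamma'_{a'w}=1$. Then $\eps_w=-1$ by Lemma~\ref{lem:pair}(ii). By Lemma~\ref{lem:row}, we can choose a column $b\notin E_a\cup E_w\cup D_{au}$. It is mixed for $a,w$, so $v_b(a,w)=-1$ by Lemma~\ref{lem:pair}(i). Rule (P1) gives
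\[
D_{aw}\subseteq N_{ab}\cup N_{wb}.
\]
By \eqref{eq:same}, $N'_{a'b}=N_{ab}$ and $v'_b(a',w)=-1$. Thus $b\in D'_{a'w}$, and Lemma~\ref{lem:pair}(i) gives $\eps'_{wb}=\eps'_{a'b}=1$. Rule (P2) at $\sigma'$ now gives
\[
D'_{a'w}\subseteq N_{ab}\cup N'_{wb}\cup\{b\}.
\]
Consequently
\[
|D_{au}\cup D_{aw}\cup D'_{a'w}|\le(2p-1)+3(p-1)+1<q.
\]
A column $d$ outside this union satisfies $-1=\chi_{ad}(w)=\chi'_{a'd}(w)=1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:persist}
\leavevmode
\begin{enumerate}
\item[(a)] Let $a$ be positive at $\sigma$ with core $A$, and put $W=\sigma(A-a)$. Suppose $\tau(A)\supseteq W$, and let $a_\tau$ be the unique point of $A$ with $\tau(a_\tau)\notin W$. Then $a_\tau$ is positive at $\tau$ with core $A$.
\item[(b)] Let $c$ be negative at $\sigma$ with core $M$. Suppose $u\notin M-c$ and $\tau(M-c+u)=\sigma(M)$. Then $u$ is negative at $\tau$ with core $M-c+u$. In particular, if $\tau(M)=\sigma(M)$, then $c$ is negative at $\tau$ with core $M$.
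\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:step}, the conclusion passes from $\rho$ to $\rho t_{a_\rho u}$ for any $u\neq a_\rho$. It is enough to connect $\sigma$ to $\tau$ by such moves.

Moves with $u\notin A$ keep $a_\rho=a$ and multiply on the right by $t_{au}$. These transpositions generate all permutations of $([n]\setminus A)+a$. So we can first reach a permutation that agrees with $\tau$ outside $A$. From there, moves with $u\in A$ keep the value $z=\rho(a_\rho)$ fixed and multiply on the left by $t_{zw}$, for any chosen $w\in W$. These transpositions generate all permutations of $W+z=\tau(A)$. So we can then reach $\tau$.

(b) Reversing every pair of the tiling gives another tiling, with $X^*(\rho^{-1})=\rho(X(\rho))$. At $\sigma^{-1}$, its rows and columns are $\sigma(P)$ and $\sigma(Q)$. Since $\sigma^{-1}t_{\sigma(a)\sigma(b)}=(\sigma t_{ab})^{-1}$, we have
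\[
X^*_{\sigma(a)\sigma(b)}=\sigma(X_{ab}\mathbin{\triangle}\{a,b\}).
\]
So, after relabelling by $\sigma$, all the signs $\eps_{ab}$ and $v_b(a,c)$ are reversed. Hence $c$ is negative at $\sigma$ with core $M$ if and only if, in the reversed tiling, $\sigma(c)$ is positive at $\sigma^{-1}$ with core $\sigma(M)$. This holds for every $\sigma$, so (b) is statement (a) for the reversed tiling.
\end{proof}

\begin{corollary}\label{cor:confine}
Suppose that, at $\sigma$, the point $a$ is positive with core $A$ and the point $c$ is negative with core $M$. If $\tau(M)=\sigma(M)$ and $\tau(A)\supseteq\sigma(A-a)$, then $X(\tau)\subseteq A\cup M$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:persist} and (C2), all points positive at $\tau$ lie in $A$, and all points negative at $\tau$ lie in $M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that $f\colon[n]^{(p)}\to[n]^{(p)}$ fixes no intersection. By Lemma~\ref{lem:cosets}, the pairs $(X,f(X))$ form a tiling, and
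\[
X(\tau)=X\iff\tau(X)=f(X).
\]
We now use the fact that each $X$ belongs to only one pair, in the following form.
\begin{enumerate}
\item[(F)] If $\tau$ is a random permutation and $\tau(X)$ is uniformly distributed over $L$ sets, then $\Pb[X(\tau)=X]\le1/L$.
\end{enumerate}

\begin{lemma}\label{lem:contain}
If $c$ is negative at $\sigma$ with core $M$, then $X(\sigma)\subseteq M$.
\end{lemma}

\begin{proof}
Suppose $a\in X(\sigma)\setminus M$. By (C2), $a$ is positive. Let $A$ be its core, and put
\[
W=\sigma(A-a),\qquad K=A\setminus M,\qquad O=[n]\setminus(A\cup M).
\]
Then $a\in K$. By (C1) and (C2), $O=Q\setminus(E_a\cup E_c)$, so $|O|>2p$. Let
\[
\Sigma=\{\tau:\tau(M)=\sigma(M),\ \tau(A)\supseteq W\}.
\]
Since $a\notin M$, a permutation $\tau$ lies in $\Sigma$ exactly when
\begin{equation}\label{eq:Sigma}
\tau(A\cap M)=\sigma(A\cap M),\qquad \tau(M\setminus A)=\sigma(M\setminus A),\qquad \tau(K)\supseteq\sigma(K-a).
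\end{equation}
For $\tau\in\Sigma$ we therefore have $a_\tau\in K$, and $\tau t_{a_\tau u}\in\Sigma$ for every $u\in(K\cup O)-a_\tau$. By Proposition~\ref{prop:persist}, at $\tau$ the point $a_\tau$ is positive with core $A$, and $c$ is negative with core $M$. By Corollary~\ref{cor:confine}, $X(\tau)\cap O=\emptyset$.

\medskip\noindent
\emph{Claim. For each $\tau\in\Sigma$, all but at most $p-1$ points $b\in O$ satisfy $K\subseteq X(\tau t_{a_\tau b})$.}
\medskip

To prove the claim, use the notation of Section~\ref{sec:local} at $\tau$, and write $a$ for $a_\tau$. All points of $O$ are columns. For $b\in O$ the set $X_{ab}$ misses $O$. Hence $\eps_{ab}=1$, that is, $a\in X_{ab}$. By \eqref{eq:N}, also $h_a(b,d)=1$ for distinct $b,d\in O$. Now let $u\in K-a$.

Suppose first that $u$ is a column. Then $\eps_{au}=-1$ by (C1), and $X_{au}$ misses $O$. So $h_a(u,b)=-1\ne\eps_{ab}$ for every $b\in O$. By \eqref{eq:N}, $u\in X_{ab}$ for every $b\in O$.

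Suppose next that $u$ is a row. It is positive, since $u\notin M$, and so $\gamma_{au}=1$. Assume that $u\notin X_{ab}\cup X_{ad}$ for two distinct $b,d\in O$. Then $v_b(a,u)=v_d(a,u)=-1$. By Lemma~\ref{lem:pair}(i), $\eps_{ub}=\eps_{ud}=1$, so $b,d\notin C_u$. As $h_a(b,d)=1$, relation \eqref{eq:rect} forces $h_u(b,d)=-1$. Hence $d\in X_{ub}$ by \eqref{eq:N}.

On the other hand, $\tau t_{ub}$ agrees with $\tau$ on $M\cup(C_u-u)$. Corollary~\ref{cor:confine}, applied to the points $u,c$ at $\tau$, gives $X_{ub}\subseteq C_u\cup M$. This set does not contain $d$, a contradiction. So each row $u\in K-a$ is missing from $X_{ab}$ for at most one $b\in O$. There are at most $p-1$ such rows, which proves the claim.

\medskip
Let $\tau$ be uniform in $\Sigma$. For each $b\in O$, the map $\tau\mapsto\tau t_{a_\tau b}$ is an involution of $\Sigma$. Averaging over $b$ and using the claim gives
\begin{equation}\label{eq:half}
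\Pb[K\subseteq X(\tau)\subseteq A\cup M]\ge1-\frac{p-1}{|O|}>\frac12 .
\end{equation}
Now consider a $p$-set $X$ consisting of $K$, of $i$ points of $A\cap M$, and of $j$ points of $M\setminus A$. There are $L_{ij}=\binom{|A\cap M|}{i}\binom{|M\setminus A|}{j}$ such sets. The value $\tau(a_\tau)$ is uniform over $|O|+1$ possibilities, independently of the restriction of $\tau$ to $M$. By \eqref{eq:Sigma}, $\tau(X)$ is therefore uniform over $(|O|+1)L_{ij}$ sets.

By (F), each pair $(i,j)$ contributes at most $1/(|O|+1)$ to the probability in \eqref{eq:half}. Since $i+j=p-|K|\le p-1$, there are at most $p$ pairs. The probability is thus at most $p/(|O|+1)<1/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:neg}
If $c$ is negative at $\sigma$ and $P=X(\sigma)$, then $f(P-c+u)=f(P)$ for every $u\notin P$.
\end{lemma}

\begin{proof}
Let $M$ be the core of $c$, and choose $\tau$ uniformly subject to $\tau(M)=\sigma(M)$. By Proposition~\ref{prop:persist}(b) and Lemma~\ref{lem:contain}, we always have $c\in X(\tau)\subseteq M$. By (F),
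\[
1\le\binom{|M|-1}{p-1}\Big/\binom{|M|}{p}=\frac p{|M|}.
\]
Hence $M=P$. Given $u\notin P$, choose $\rho$ with $\rho(P-c+u)=\sigma(P)=f(P)$. Then $u$ is negative at $\rho$ with core $P-c+u$. By Lemma~\ref{lem:contain}, $X(\rho)=P-c+u$. This means that $f(P-c+u)=\rho(P-c+u)=f(P)$.
\end{proof}

\begin{corollary}\label{cor:sat}
Let $|Z|=p-1$. If $f(Z+u)=Y$ for at least $2p$ points $u\notin Z$, then $f(Z+u)=Y$ for all $u\notin Z$.
\end{corollary}

\begin{proof}
Let $c$ be one of the given points, and choose $\sigma$ with $\sigma(Z+c)=Y$. Then $X(\sigma)=Z+c$. Each of the other given points $u$ has $X_{cu}=Z+u$, and so $\eps_{cu}=-1$. There are at least $2p-1$ of them, so $c$ is negative by Lemma~\ref{lem:row}. Apply Lemma~\ref{lem:neg}.
\end{proof}

\begin{lemma}\label{lem:pos}
No point is positive at any permutation.
\end{lemma}

\begin{proof}
Suppose $a$ is positive at $\sigma$ with core $A$. Put $W=\sigma(A-a)$ and
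\[
\Sigma=\{\tau:\tau(A)\supseteq W\},\qquad \mathcal S=\{X(\tau)\cap A:\tau\in\Sigma\}.
\]
Fix $\tau\in\Sigma$, and write $X=X(\tau)$, $Y=f(X)=\tau(X)$ and $S=X\cap A$. By Proposition~\ref{prop:persist}(a), $a_\tau\in X$. As $W=\tau(A-a_\tau)$, it follows that
\begin{equation}\label{eq:size}
|Y\cap W|=|S|-1.
\end{equation}

We claim that $f(X')=Y$ for every $p$-set $X'\supseteq S$. By Proposition~\ref{prop:persist}(a) and (C2), every $c\in X\setminus A$ is negative at $\tau$. For $u\notin A\cup X$, Lemma~\ref{lem:neg} gives $f(X-c+u)=Y$. Thus $X-c+u=X(\tau t_{cu})$, and $\tau t_{cu}$ is again in $\Sigma$. Repeating such exchanges proves the claim whenever $X'\cap A=S$.

For general $X'$ we use induction on $|X'\cap A|$. Take $w\in(X'\cap A)\setminus S$. By induction, $f(X'-w+u)=Y$ for every $u\notin A\cup X'$. By (C1) there are at least $n-(3p-2)-p\ge2p$ such points $u$. Corollary~\ref{cor:sat} gives $f(X')=Y$, proving the claim.

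In particular $Y$ depends only on $S$, and we denote it by $Y_S$. If $S\subseteq S'$ both belong to $\mathcal S$, then the claim gives $Y_S=Y_{S'}$, and \eqref{eq:size} gives $S=S'$. So $\mathcal S$ is an antichain of subsets of $A$. The LYM inequality \cite{L} states that such an antichain satisfies
\[
\sum_{S\in\mathcal S}\binom{|A|}{|S|}^{-1}\le1.
\]

Finally, let $\tau$ be uniform in $\Sigma$. The value $z=\tau(a_\tau)$ is uniform on $[n]\setminus W$. Given $z$, the restriction of $\tau$ to $A$ is a uniform bijection onto $W+z$. The event $X(\tau)\cap A=S$ requires both $z\in Y_S$ and $\tau(S)=Y_S\cap(W+z)$. Therefore
\[
1=\sum_{S\in\mathcal S}\Pb[X(\tau)\cap A=S]
\le\frac{p}{n-|W|}\sum_{S\in\mathcal S}\binom{|A|}{|S|}^{-1}
\le\frac p{3p+3},
\]
a contradiction.
\end{proof}

Every $p$-set $P$ equals $X(\sigma)$ for some $\sigma$. By Lemma~\ref{lem:pos}, all its points are negative at $\sigma$. By Lemma~\ref{lem:neg}, $f(P-c+u)=f(P)$ for all $c\in P$ and $u\notin P$. Any two $p$-sets are connected by such exchanges, so $f$ is constant. This proves Theorem~\ref{thm:main}. \qed

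\section{Proof of Theorem~\ref{thm:equiv}}\label{sec:orient}

Write $\mathcal C=[r]^{(p)}$ for the set of colours. Given a colouring $\kappa$ and an orientation, call an edge \emph{bad} if one of its $p$-subsets $A$ occupies the positions $\kappa(A)$.

We first recall Gruslys's argument for sufficiency. Suppose $[r]^{(p)}$ has the fixed intersection property and $\kappa$ is proper. Identifying an edge with $[r]$ turns $\kappa$ into a nonconstant map $\mathcal C\to\mathcal C$. By Lemma~\ref{lem:cosets}, the edge can be ordered so that it is not bad. Doing this for every edge gives $d_{\kappa(A)}(A)=0$ for every $A$.

Now suppose that some nonconstant $f\colon\mathcal C\to\mathcal C$ fixes no intersection. We construct an $r$-graph $G$ which has a proper colouring, but which has a bad edge under every colouring and every orientation. The construction adapts the idea of signal senders, due to Burr, Erd\H os and Lov\'asz \cite{BEL}.

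\paragraph{Forcing a monochromatic set.}
By Ramsey's theorem, some finite $r$-graph has no proper colouring. Take one with as few edges as possible and delete an edge $e$, keeping its vertices. The resulting $r$-graph $H$ has a proper colouring, and $e$ is monochromatic in every proper colouring of $H$. By permuting the colours, $e$ can be given any prescribed colour.

To \emph{attach $H$} to an $r$-set $S$ is to add a copy of $H$ in which $e$ is identified with $S$ and all other vertices are new. This forces $S$ to be monochromatic in every proper colouring. Conversely, any proper colouring in which $S$ is monochromatic extends over the new copy.

\paragraph{Forcing equal colours.}
To \emph{link} disjoint $p$-sets $A$ and $B$, list the vertices of $A$, then $r-1$ new vertices, and then the vertices of $B$. Attach $H$ to every window of $r$ consecutive vertices in this list. Consecutive windows share $r-1\ge p$ vertices, so every proper colouring gives $A$ and $B$ the same colour.

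No window meets both $A$ and $B$. Hence every $p$-subset of a window, other than $A$ and $B$, contains a new vertex. Any proper colouring in which $A$ and $B$ have the same colour therefore extends over the link: give that colour to all $p$-subsets of the windows, and then extend over the copies of $H$.

\paragraph{The hypergraph $G$.}
Start with disjoint $p$-sets $P_I$, one for each $I\in\mathcal C$. For every nonconstant map $\phi\colon\mathcal C\to\mathcal C$, add an edge $e_\phi$ on $r$ new vertices, identified with $[r]$. Link each $p$-subset $X$ of $e_\phi$ to $P_{\phi(X)}$. Call the result $G$.

Give $P_I$ the colour $I$, and give each $p$-set $X\subseteq e_\phi$ the colour $\phi(X)$. No $e_\phi$ is monochromatic, and the colouring extends over all the links. So $G$ has a proper colouring.

Now take any colouring $\kappa$ and any orientation of $G$. A monochromatic edge is bad, so assume that $\kappa$ is proper. Put $\pi(I)=\kappa(P_I)$. The links force the colouring of $e_\phi$ to be $\pi\circ\phi$. For $I\ne J$, taking $\phi$ with image $\{I,J\}$ shows that $\pi(I)\ne\pi(J)$. Thus $\pi$ is a permutation of $\mathcal C$. For $\phi=\pi^{-1}\circ f$, the edge $e_\phi$ is coloured according to $f$. By Lemma~\ref{lem:cosets} it is bad, however it is ordered.

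\paragraph{Large degrees.}
We finish with a standard blow-up argument. Let $G$ have $g$ vertices. Replace each vertex by a class of $t$ vertices, and each edge by all $t^r$ transversals of the corresponding classes. The resulting $r$-graph has $m=gt$ vertices, and it inherits a proper colouring from $G$.

Given an orientation of it, let $\kappa(A)$ be a colour $I$ minimising $d_I(A)$. Choosing one random vertex from each class gives a copy of $G$, which must contain a bad edge. Each edge lies in this copy with probability $t^{-r}$, so there are at least $t^r$ bad edges. Hence $\sum_A d_{\kappa(A)}(A)\ge t^r$. There are at most $m^p$ sets $A$, so one of them satisfies
\[
\min_I d_I(A)\ge t^r/m^p=g^{-r}m^{r-p}.
\]
In particular no orientation is good. This proves Theorem~\ref{thm:equiv}, with $\delta=g^{-r}$. \qed

\section{Proof of Theorem~\ref{thm:bij}}\label{sec:bij}

Let $\rho$ be the complex permutation representation of $S_n$ on $[n]^{(p)}$. We use the following standard consequence of Young's rule (see \cite{J}). For $n\ge2p$, the representation $\rho$ is an orthogonal sum of pairwise nonisomorphic irreducible representations $V_0,\dots,V_p$. Here $V_0$ consists of the constant vectors, and $\dim V_p=\binom np-\binom n{p-1}$.

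Suppose that a bijection $f$ fixes no intersection, and let $F$ be its permutation matrix. By Lemma~\ref{lem:cosets}, $\operatorname{tr}(\rho(\sigma)F)=1$ for every $\sigma\in S_n$. So, for each $\alpha$ in the group algebra, $\operatorname{tr}(\rho(\alpha)F)$ equals the scalar by which $\alpha$ acts on $V_0$.

By Wedderburn's theorem, we can choose $\alpha$ to act as any prescribed endomorphism $T$ on $V_p$ and as zero on $V_0,\dots,V_{p-1}$. Let $\Pi$ be the orthogonal projection onto $V_p$. Then $\operatorname{tr}(T\,\Pi F|_{V_p})=0$ for every $T$, and so $FV_p\perp V_p$.

Since $F$ is unitary and fixes $V_0$, the spaces $V_0$, $V_p$ and $FV_p$ are mutually orthogonal. Thus $2\dim V_p<\binom np$. But for $n\ge3p-1$,
\[
\dim V_p=\Bigl(1-\frac p{n-p+1}\Bigr)\binom np\ge\frac12\binom np ,
\]
a contradiction. \qed

\end{document}
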